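\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\tp}{^{\top}}
\newcommand{\Sol}{\mathcal S}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\state}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\centerline{\Large On the Linear Problem of the Generalized WDVV Equations}
\centerline{\Large for an Arbitrary Prepotential}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\bigskip

The generalized WDVV equations in $n$ variables are known to imply consistency of the system $(F_\mu\partial_\nu-F_\nu\partial_\mu)\psi=0$. We study this system for any holomorphic $F$ with linearly independent matrices $F_\mu$. If the cubic form $\partial^3F$ splits into blocks, every block has its own prepotential, and the space of solutions is the direct sum of those of the blocks. Conversely, $F$ is recovered from the blocks and free gluing data by a linear integral equation, and this correspondence is bijective. It reduces all WDVV germs, with any nilpotents, to those with a local algebra. It also shows that consistency does not require WDVV: at generic points it holds whenever the cubic form is non-singular or $n\le3$, while for each $n\ge4$ it can fail everywhere. When some $F_\lambda$ is invertible, WDVV is equivalent to the presence of more than $n-3$ arbitrary functions in the general solution.

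\bigskip

\section{Generalized WDVV Equations (a brief summary)}

Let $F(t)$ be a holomorphic function of $t\in V=\mathbb C^n$, taken modulo quadratic polynomials. Its period matrix $T$ and the matrices $F_\mu$ are defined by
$$
T_{\alpha\beta}=\partial_\alpha\partial_\beta F,\qquad dT=F_\mu\,dt^\mu .
$$
The generalized WDVV equations \cite{MMM} require that some linear combination of the $F_\mu$, which we may call $F_\lambda$, be invertible and that
\begin{equation}\label{wdvv}
[C_\mu,C_\nu]=0,\qquad C_\mu=F_\lambda^{-1}F_\mu .
\end{equation}
The $C_\mu$ then define a commutative associative algebra on $V$. Condition (\ref{wdvv}) does not depend on the choice of $F_\lambda$, so it is a property of the span of the $F_\mu$. Morozov \cite{Mor} attached to it the linear system
\begin{equation}\label{lin}
(F_\mu\partial_\nu-F_\nu\partial_\mu)\psi=0,\qquad\text{that is,}\qquad dT\wedge d\psi=0 .
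\end{equation}
He proved that under (\ref{wdvv}) it is equivalent to $(\partial_\mu-C_\mu\partial_\lambda)\psi=0$ and that these operators commute. The Cauchy--Kovalevskaya theorem, applied to one time after another, then gives exactly one solution for each choice of $\psi$ on the $t^\lambda$-axis. For any $F$ there are the trivial solutions $\psi=\alpha t+{\rm const}$.

Mironov and Morozov \cite{MM} showed that a solution with invertible Jacobian supplies new times for a prepotential with the same period matrix; related symmetries appear in \cite{sym}. For semisimple algebras, linear problems of this kind lead to the Darboux system with symmetric rotation coefficients \cite{Dub,LM}, which is integrated by the dressing method \cite{ZM}. With nilpotents present, Hertling decomposed an F-manifold germ into germs with local algebras \cite{Her}. This was lifted in \cite{HYZZ} to flat connections with a spectral parameter and an Euler operator, in the formal and non-archimedean settings. Existence theorems for linear problems on regular and cyclic F-manifolds are in \cite{AL}. All these decomposition and existence theorems start from an associative product.

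Below we assume neither (\ref{wdvv}) nor the existence of an invertible $F_\lambda$. The standing assumption is that the $F_\mu$ are linearly independent. We then call the cubic form $c(x,y,z)=F_{\alpha\beta\gamma}x^\alpha y^\beta z^\gamma$ {\it nondegenerate}. The role of the algebra passes to the {\it center}
$$
Z=\{J:\ F_\mu J=J\tp F_\mu\ \text{ for all }\mu\},
$$
since (\ref{lin}) says exactly that the Jacobian of $\psi$ lies in $Z$. By Harrison's theorem \cite{Har}, $Z$ is a commutative algebra, and its complete systems of orthogonal idempotents correspond to the direct sum decompositions of $c$.

A {\it splitting} of $F$ is a holomorphic family of decompositions
$$
V=V_1(t)\oplus\dots\oplus V_k(t),\qquad c(V_i(t),V_j(t),\cdot)=0\quad(i\ne j),
$$
defined near $t=0$. If $\dim Z$ is constant near $0$, the decomposition of $c$ at $0$ into indecomposable summands extends to a splitting: take the spectral projectors of a section of $Z$ that separates the summands at $0$. This applies off a proper analytic subset. Under (\ref{wdvv}) it applies at every point, because $Z$ is then spanned by the $C_\mu$ (see the proof of Theorem 4).

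\section{Linear System for an Arbitrary Prepotential}

Fix a splitting and a basis adapted to the spaces $V_i=V_i(0)$, of dimensions $n_i$. Matrices are cut into blocks accordingly, and $X_i$ is the $i$-th block row of $X$. Given coordinates $u=(u_1,\dots,u_k)$ with $u_i\in V_i$, we write $d=\sum d_i$. An $i$-{\it slice} is a set $u_i={\rm const}$. An $i$-{\it leaf} is a set on which only $u_i$ varies, and $M_i$ is the $i$-leaf through $0$.

\state{Lemma 1}{There are unique coordinates $u=t+O(t^2)$, prepotentials $f_i(u_i)$ and holomorphic matrices $X$ and $B_{ij}=B_{ji}\tp$ $(i\ne j)$, with $X(0)=I$ and $XV_i(t)=V_i$, such that
\begin{gather}
dT=X\tp\Theta X,\qquad \Theta={\rm diag}(\Theta_1,\dots,\Theta_k),\qquad \Theta_i=d\,{\rm Hess}\,f_i(u_i),\label{nf1}\\
d_jX_i=-B_{ij}\Theta_jX_j\quad(j\ne i),\label{nf2}\\
X_{ii}=I\quad\text{and}\quad X_it=u_i\quad\text{on }M_i .\label{nf3}
\end{gather}}

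We call the $f_i$ the {\it blocks} of $F$. Their cubic forms at $0$ are the summands of $c$.

\medskip\noindent{\it Proof.} Say that a 1-form has type $i$ if it vanishes on $V_j(t)$ for all $j\neq i$. Start with any holomorphic $X$ such that $X(0)=I$ and $XV_i(t)=V_i$. Then $dT=X\tp\Theta X$, where $\Theta$ is block diagonal and $\Theta_i$ has type $i$. The components of $\omega_i=X_i\,dt$ span the forms of type $i$, and $\Theta_i\wedge\omega_i=0$ because $c$ is symmetric.

By nondegeneracy the matrices $\Theta_i(x)$ have no common kernel. Hence there are holomorphic matrices $L_s$ and vector fields $x_s\in V_i(t)$ with
\begin{equation}\label{cancel}
\sum_s L_s\,\Theta_i(x_s)=I .
\end{equation}
So $\Theta_i$ can be cancelled, on either side, from a wedge product with a form containing no differentials of type $i$.

Put $A=dX\,X^{-1}$, so that $dA=A\wedge A$. Since $dT$ is closed,
\begin{equation}\label{closed}
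d\Theta=\Theta\wedge A-A\tp\wedge\Theta .
\end{equation}
For $i\ne j$ this reads $\Theta_i\wedge A_{ij}=A_{ji}\tp\wedge\Theta_j$. Comparing types, we see that $A_{ij}$ has no part of type $l\ne i,j$, and that its part $\Gamma_{ij}$ of type $i$ is annihilated by $\Theta_i\wedge$. We also get
$$
\Theta_i(x)A_{ij}(y)=A_{ji}(x)\tp\Theta_j(y),\qquad x\in V_i(t),\ y\in V_j(t).
$$
By (\ref{cancel}), $A_{ij}(y)=-B_{ij}\Theta_j(y)$ for some matrix $B_{ij}$. Substituting this and its counterpart for $A_{ji}$, and cancelling twice, gives $B_{ij}=B_{ji}\tp$. Thus
\begin{equation}\label{Aij}
A_{ij}=-B_{ij}\Theta_j+\Gamma_{ij},\qquad \Theta_i\wedge\Gamma_{ij}=0 .
\end{equation}

It follows that $d\omega_i=A_{ii}\wedge\omega_i+\sum_{j\ne i}\Gamma_{ij}\wedge\omega_j$ lies in the ideal generated by $\omega_i$. The Frobenius theorem gives coordinates $u_i$ with $du_i$ of type $i$. On an $i$-slice,
$$
dA_{ii}-A_{ii}\wedge A_{ii}=-\sum_{j\ne i}B_{ij}\Theta_j\wedge\Gamma_{ji}=0 .
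$$
Therefore there is exactly one change $X_i\to G_i(u)X_i$ that makes $A_{ii}$ a form of type $i$ and $X_{ii}=I$ on $M_i$. After this change (\ref{nf2}) holds, and the diagonal blocks of (\ref{closed}) give $d_j\Theta_i=0$ for $j\neq i$. So $\Theta_i$ depends only on $u_i$, and restriction to $M_i$ shows that $\Theta_i=d(T_{ii}|_{M_i})$.

For $\phi=X\psi$ the system (\ref{lin}) becomes $\Theta\wedge(d\phi-A\phi)=0$. By (\ref{cancel}) and (\ref{Aij}) this is the pair of equations
\begin{gather}
\Theta_i\wedge(d_i\phi_i-A_{ii}\phi_i)=0,\label{I}\\
d_j\phi_i=-B_{ij}\Theta_j\phi_j\quad(j\ne i).\label{II}
\end{gather}
The columns of $X$ are solutions, and $X_{ii}=I$ on $M_i$. Hence $\Theta_i\wedge A_{ii}=0$ on $M_i$, and there (\ref{I}) is simply $\Theta_i\wedge d\phi_i=0$. Apply this to the solution $Xt$. The function $X_it|_{M_i}$ has invertible differential at $0$, so we may take it for $u_i$. Then $\Theta_i\wedge du_i=0$, which says that $T_{ii}|_{M_i}$ is the Hessian of a function $f_i(u_i)$.

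Finally, (\ref{nf1}) forces $du_i$ to have type $i$, and (\ref{nf2}) forces the same for $A_{ii}$. Then (\ref{nf3}) leaves no freedom. \qed

Equation (\ref{I}) involves only $\phi_i$ and only derivatives along $i$-leaves. The next lemma shows that it suffices to impose it on one leaf.

\state{Lemma 2}{Let $D=\prod D_i$ be a small polydisc centered at $0$, and let $p\in D$. For each $i$ let $h_i$ be a bounded holomorphic function on $D_i$ solving (\ref{I}) on the $i$-leaf through $p$. Then (\ref{I}), (\ref{II}) have exactly one bounded holomorphic solution on $D$ with $\phi_i=h_i$ on these leaves. It satisfies $\|\phi\|\le2\|h\|$ in the supremum norm and depends holomorphically on $p$ and $h$.}

\noindent{\it Proof.} Any such solution satisfies
\begin{equation}\label{volt}
\phi_i(u)=h_i(u_i)-\int\sum_{j\ne i}B_{ij}\Theta_j\phi_j ,
\end{equation}
where the path is the straight segment in the $i$-slice of $u$, from the $i$-leaf through $p$ to $u$. For small $D$ the integral operator has norm at most $1/2$, uniformly in $p$. So (\ref{volt}) has a unique solution, with the stated bound and dependence. We must show that it annihilates $E=\Theta\wedge(d\phi-A\phi)$.

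Write $E_i=E_i'+\Theta_i\wedge\chi_i$, where $E_i'$ is the left side of (\ref{I}) and
$$
\chi_i=\sum_{j\ne i}(d_j\phi_i+B_{ij}\Theta_j\phi_j).
$$
Differentiating (\ref{volt}) along the segment gives $\chi_i(R_i)=0$, where $R_i=\sum_{j\ne i}(u_j-p_j)\cdot\partial/\partial u_j$.

Suppose $E\ne0$, and let $m$ be the lowest degree in the Taylor expansion of its coefficients at $p$. By (\ref{cancel}), $\chi_i$ has no terms of degree below $m$. Denote parts of degree $m$ by a bar, and the differential along $i$-slices by $d'$. The form $X\tp E=dT\wedge d(X^{-1}\phi)$ is closed, so $d\bar E=0$.

The terms of $d\bar E_i$ with one factor $du_i$ give $\Theta_i(p)\wedge d'\bar\chi_i=0$, hence $d'\bar\chi_i=0$. Since also $\bar\chi_i(R_i)=0$, the Lie derivative of $\bar\chi_i$ along $R_i$ vanishes by Cartan's formula. This derivative multiplies each monomial of $\bar\chi_i$ by a positive integer, so $\bar\chi_i=0$. The terms with two factors $du_i$ now give $d'\bar E_i'=0$. But $E_i'$ vanishes on the $i$-leaf through $p$, so $\bar E_i'=0$. Thus $\bar E=0$, a contradiction. \qed

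\state{Theorem 1}{The map $\psi\mapsto(X_i\psi|_{M_i})_{i=1}^k$ is an isomorphism from the germs of solutions of (\ref{lin}) for $F$ onto the direct sum of the corresponding spaces for $f_1,\dots,f_k$. It preserves the leading Taylor term. Moreover, $F$ satisfies (\ref{wdvv}) if and only if every $f_i$ does.}

\noindent{\it Proof.} On $M_i$ equation (\ref{I}) is the system (\ref{lin}) for $f_i$, so the first claim is Lemma 2 with $p=0$. The integral in (\ref{volt}) raises the order of vanishing, while $X(0)=I$ and $u=t+O(t^2)$. This gives the second claim. By (\ref{nf1}) the span of the $F_\mu$ is congruent to the direct sum of the spans belonging to the $f_i$, which gives the third. \qed

\section{Inverse Problem}

We now describe all prepotentials with given blocks. Let $f_i$ be arbitrary germs on $V_i$ with nondegenerate cubic forms, and define $\Theta$ as in (\ref{nf1}). Let $\Sol$ be the space of vectors $h(v)=(h_1(v_1),\dots,h_k(v_k))$ in which $h_i$ solves (\ref{lin}) for $f_i$. It contains $\iota(v)=v$. The {\it gluing data} are two holomorphic germs of $n\times n$ matrices:
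\begin{itemize}
\item $H(v)$, with columns in $\Sol$, such that $H(0)=I$ and $H_{ii}\equiv I$;
\item $K(v,w)=K(w,v)\tp$, with columns in $\Sol$ for each $w$, such that $K_{ii}\equiv0$.
\end{itemize}
In particular $K_{ij}$ depends only on $v_i$ and $w_j$.

For estimates we restrict $\Sol$ to the Banach space of solutions bounded on a small polydisc, on which $\Theta$, $H$ and $K$ are also bounded. For $h,h'\in\Sol$ the form $h'^{\top}\Theta h$ is closed by (\ref{lin}); put $\langle h',h\rangle_u=\int_0^uh'^{\top}\Theta h$. Consider the linear equation
\begin{equation}\label{GLM}
g_u(v)+\int_0^uK(v,w)\,\Theta(w)\,g_u(w)=h(v).
\end{equation}
Its integral operator $N_u$ maps $\Sol$ to itself and has norm $O(|u|)$. So $g_u=(1+N_u)^{-1}h$ exists and is holomorphic for small $u$. Define
$$
\hat h(u)=g_u(u),\qquad \Omega_u(h',h)=\langle h',g_u\rangle_u ,
$$
and apply these operations to matrices column by column.\footnote{For blocks of dimension one, (\ref{II}) is the linear problem of the symmetric Darboux system and (\ref{GLM}) is the usual dressing equation \cite{ZM}. The method is borrowed from that case. Nets with multidimensional leaves also occur in the theory of Dupin submanifolds \cite{DFT}.}

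\state{Theorem 2}{For any blocks $f_i$ and any gluing data, the formulas
\begin{equation}\label{F}
t=\hat H(u)^{-1}\hat\iota(u),\qquad F=\tfrac12\,\Omega_u(\iota-Ht,\ \iota-Ht)
\end{equation}
define a prepotential with the splitting $V_i(t)=\hat H^{-1}V_i$ and blocks $f_i$. The solutions of (\ref{lin}) for it are $\psi=\hat H^{-1}\hat h$, $h\in\Sol$. Every prepotential with a splitting such that $V_i(0)=V_i$ arises in this way from exactly one triple $(f,H,K)$.}

\noindent{\it Proof.} {\it Construction.} Since $K$ is symmetric, so is $N_u$ with respect to $\langle\ ,\ \rangle_u$. Hence $\Omega_u$ is symmetric. Setting $v=u$ in (\ref{GLM}) gives
\begin{equation}\label{R1}
\hat h(u)=h(u)-\Omega_u(K(\cdot,u),h).
\end{equation}
Differentiating (\ref{GLM}) in $u$ gives $dg_u=-(1+N_u)^{-1}K(\cdot,u)\,\Theta\,\hat h$. This has two consequences. First,
\begin{equation}\label{R2}
d\Omega_u(h',h)=\big[h'(u)\tp-\Omega_u(h',K(\cdot,u))\big]\Theta\,\hat h=\hat h'^{\top}\Theta\,\hat h .
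\end{equation}
Second, $\hat h$ satisfies (\ref{II}), where $B_{ij}$ are the off-diagonal blocks of the symmetric matrix
\begin{equation}\label{B}
K(u,u)-\Omega_u(K(\cdot,u),K(\cdot,u)).
\end{equation}

Put $X=\hat H$. We have $X(0)=I$ and $\hat\iota=u+O(u^2)$, so $t$ is a local coordinate. The hat of $\iota-Ht$ vanishes at the point $u$ corresponding to $t$. By (\ref{R2}), the dependence of $\Omega_u$ on $u$ therefore drops out of the first two differentiations of (\ref{F}):
$$
\partial F/\partial t=-\Omega_u(H,\iota-Ht),\qquad T=\Omega_u(H,H).
$$
Now (\ref{R2}) gives (\ref{nf1}), so the spaces $X^{-1}V_i$ form a splitting. For $\psi=X^{-1}\hat h$ the form $dT\,\psi=d\Omega_u(H,h)$ is closed, so $\psi$ solves (\ref{lin}).

If $u\in M_i$, the $i$-th component of $N_ug$ vanishes for every $g$, because $K_{ii}=0$. Hence $\hat h_i=h_i$ on $M_i$. This gives (\ref{nf3}), so $u,f_i,X,B_{ij}$ are the objects of Lemma 1. It also shows that $h\mapsto X^{-1}\hat h$ is inverse to the map of Theorem 1.

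{\it Uniqueness.} By Lemma 1, $F$ and its splitting determine the $f_i$ and $H_i=X_i|_{M_i}$. To recover $K$, fix $i$ and $v_i$, and let $\kappa^{i,v}$ be the hat of the $i$-th block column of $K(\cdot,v)$. By (\ref{R1}) and (\ref{B}) it is a matrix solution of (\ref{I}), (\ref{II}) with
\begin{equation}\label{kappa}
\kappa^{i,v}_i=0\ \text{ on }M_i,\qquad \kappa^{i,v}_j=B_{ji}\ \text{ on the slice }u_i=v_i\quad(j\ne i).
\end{equation}
Let $p$ be the point where this slice meets $M_i$. Lemma 2 at $p$ shows that (\ref{kappa}) determines $\kappa^{i,v}$, and with it
\begin{equation}\label{K}
K_{ji}(w,v)=\kappa^{i,v}_j\big|_{M_j}(w_j).
\end{equation}

{\it Existence.} Let $F$ be any prepotential with a splitting. We first show that (\ref{kappa}) is solvable. Multiply the $(j,i)$ block of $dA=A\wedge A$ by $\Theta_j\wedge$ and keep the terms with exactly one $du_i$. By (\ref{Aij}) and $d\Theta=0$ we have $\Theta_j\wedge d\Gamma_{ji}=0$. The term containing $A_{ji}\wedge A_{ii}$ has two factors $du_i$. After cancelling $\Theta_i$ on the right, what remains is
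$$
\Theta_j\wedge\Big(d'B_{ji}-\sum_{l\ne i}A_{jl}B_{li}\Big)=0 ,
$$
where $d'$ is the differential along $i$-slices. So on each $i$-slice the matrices $B_{ji}$, $j\neq i$, solve (\ref{I}), (\ref{II}) with the index $i$ deleted.

Apply Lemma 2 at $p$, with data $0$ on $M_i$ and $B_{ji}$ on the other leaves through $p$. On the slice $u_i=v_i$ the equations (\ref{volt}) for the components $j\ne i$ form a closed system, which the $B_{ji}$ satisfy. Hence the resulting solution $\kappa^{i,v}$ obeys (\ref{kappa}). Define $K$ by (\ref{K}). It is bounded and holomorphic, its columns lie in $\Sol$, and $K_{ii}=0$.

For $h\in\Sol$ let $\tilde h$ be the solution of (\ref{I}), (\ref{II}) with data $h_i$ on $M_i$. Put $\tilde\Omega_u(h',h)=\int_0^u\tilde h'^{\top}\Theta\,\tilde h$. The integrand is closed by (\ref{lin}), and $\tilde\Omega_u$ is a bounded symmetric form on $\Sol$ by Lemma 2. Integrate $(\kappa^{i,u})\tp\Theta\,\tilde h$ from $0$ to $u$, first along $M_i$ and then in the $i$-slice of $u$. By (\ref{kappa}) the integrand is zero on the first part. On the second it is $\sum_{j\ne i}B_{ij}\Theta_j\tilde h_j=-d\tilde h_i$. Therefore
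\begin{equation}\label{R3}
\tilde h(u)=h(u)-\tilde\Omega_u(K(\cdot,u),h).
\end{equation}
Take for $h$ the $j$-th block column of $K(\cdot,u)$. For $i\ne j$ this gives
$$
B_{ij}(u)=K_{ij}(u,u)-\tilde\Omega_u(K(\cdot,u),K(\cdot,u))_{ij}.
$$
Since $B$ and $\tilde\Omega$ are symmetric and $u_i,u_j$ are independent, $K(v,w)=K(w,v)\tp$. So $K$ and $H_i=X_i|_{M_i}$ are gluing data.

By (\ref{R1}), (\ref{R2}) and (\ref{R3}), both $\Omega_u$ and $\tilde\Omega_u$ vanish at $u=0$ and solve the Riccati equation
$$
d\Omega(h',h)=\big[h'(u)-\Omega(K(\cdot,u),h')\big]\tp\,\Theta\,\big[h(u)-\Omega(K(\cdot,u),h)\big].
$$
Along each ray this is an ordinary differential equation in the Banach space of bounded bilinear forms on $\Sol$, with polynomial right side. Hence $\tilde\Omega=\Omega$ and $\tilde h=\hat h$. In particular $X=\hat H$ and $Xt=\hat\iota$. By (\ref{nf1}), $F$ has the same third derivatives as the function (\ref{F}). \qed

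If all blocks satisfy (\ref{wdvv}), the Cauchy--Kovalevskaya theorem, applied in each argument, describes the gluing data completely. Theorems 1 and 2 then give the following statement.

\state{Corollary 1}{Every holomorphic germ solving (\ref{wdvv}) is obtained by (\ref{F}), in a unique way, from solutions $f_i$ whose algebras at the origin are the local factors of its own algebra. For given $f_i$, each $K_{ij}$ with $i<j$ is parametrized by $n_in_j$ arbitrary functions of two variables. Each $H_{ij}$ with $i\neq j$ is parametrized by $n_in_j$ arbitrary functions of one variable vanishing at $0$. Every such choice gives a solution of (\ref{wdvv}).}

No semisimplicity is needed, even at nearby points, and all series converge. When all $n_i\le2$ the blocks are subject to no equation, so (\ref{F}) is the general solution in terms of arbitrary functions.

\section{Consistency without the WDVV Equations}

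Let $Z^{(m)}$ be the space of homogeneous polynomial solutions of degree $m$ of (\ref{lin}) with the coefficients frozen at $t=0$. Thus $Z^{(0)}=V$ and $Z^{(1)}=Z$. The leading Taylor term of any solution lies in some $Z^{(m)}$. We call (\ref{lin}) {\it consistent} at $0$ if every nonzero element of every $Z^{(m)}$ is the leading term of a holomorphic solution. This means that no hidden compatibility conditions arise.

Theorem 1, applied to the cubic part of $F$, shows that $Z^{(m)}$ is the direct sum of the corresponding spaces for the blocks. Applied to $F$ itself, it shows that {\it the system is consistent for $F$ if and only if it is consistent for every block}. Call a block {\it central} if $n_i\ge2$ and its center at $0$ consists of scalars.

\state{Theorem 3}{Suppose that every block either satisfies (\ref{wdvv}) or is central. Let $r$ be the total dimension of the blocks of the first kind, and $s$ the number of those of the second. Then (\ref{lin}) is consistent. Its general solution depends on exactly $r$ functions of one variable and $n-r+s$ further constants.}

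\noindent{\it Proof.} For a block of the first kind, both true and frozen solutions correspond bijectively to their restrictions to the $t^\lambda$-axis. Given a nonzero $P\in Z^{(m)}$, take the true solution with the same restriction. Its leading term is a nonzero frozen solution, so it restricts nontrivially to the axis and must equal $P$. Such a block is consistent and contributes $n_i$ functions.

For a central block the center remains scalar near $0$, so $d\psi=\alpha\,du_i$. Then $d\alpha\wedge du_i=0$, and $\alpha$ is constant because $n_i\ge2$. The same holds for the frozen system. Such a block is consistent and contributes $n_i+1$ constants. \qed

Morozov's theorem is the case $r=n$. What distinguishes this case is the number of solutions, which drops by at least three functions as soon as (\ref{wdvv}) fails.

\state{Theorem 4}{If $F_\lambda$ is invertible at $0$ and (\ref{wdvv}) fails there, then
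$$
\dim Z\le n-2,\qquad \dim Z^{(m)}\le n-3\quad(m\ge2).
$$
Both bounds are attained for each $n\ge3$. In particular, if $F_\lambda$ is invertible, (\ref{wdvv}) holds near $0$ if and only if (\ref{lin}) has $n-1$ solutions whose Jacobians at $0$ are linearly independent.}

\noindent{\it Proof.} Put $e=\partial_\lambda$ and $C_x=x^\mu C_\mu$, so that $C_xy=C_yx$ and $C_e=I$. Any $J\in Z$ commutes with all $C_x$. Hence $Jx=JC_xe=C_xJe$, that is, $J=C_{Je}$. Conversely, $C_x\in Z$ if $C_x$ commutes with all $C_y$. So $Z$ is isomorphic to the kernel $W$ of the skew-symmetric map $(x,y)\mapsto[C_x,C_y]$. If this map is nonzero, $W$ has codimension at least two.

Let $\psi\in Z^{(m)}$ with $m\ge2$. Since $\partial_x\psi=C_x\partial_e\psi$, the polynomial $\psi$ is determined by the vector $q=\partial_e^m\psi$. For any $x$, the derivative $\partial_x\partial_e^{m-2}\psi$ lies in $Z$ and takes the value $C_xq$ at $e$. Thus $C_xq\in W$ for all $x$. The vectors $q$ with this property form a subspace of $W$. It does not contain $e\in W$, so its dimension is at most $n-3$.

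The sum of a general ternary cubic, which is central, and $n-3$ cubes of new variables attains both bounds. For the last claim, note that independence of Jacobians is an open condition, and that (\ref{wdvv}) yields $n$ such solutions by Theorem 3. \qed

\state{Corollary 2}{Let $\dim Z$ be constant near $0$. Then Theorem 3 applies, and (\ref{lin}) is consistent at $0$, in each of the following cases:

(a) the projective hypersurface $c(x,x,x)=0$ at $t=0$ is non-singular;

(b) the $F_\mu(0)$ are real and some real combination of them is positive definite;

(c) $n\le3$.}

\noindent{\it Proof.} If $J\in Z$ and $J^2=0$, then $c(Jx,Jx,\cdot)=c(J^2x,x,\cdot)=0$. So $Z$ has no nilpotents in case (a). In case (b), $Z$ is spanned by commuting real operators that are self-adjoint for a definite form, and again it has no nilpotents. In both cases $Z\cong\mathbb C^k$, and each block of the finest splitting is central or one-dimensional.

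For (c) we use the theorem of Gordan and Noether \cite{GN}: a form in at most four variables with linearly independent partial derivatives has a nonzero Hessian determinant. So an invertible $F_\lambda$ exists. Either (\ref{wdvv}) holds near $0$, or Theorem 4 at a nearby point gives $\dim Z=1$. \qed

The bound in (c) is sharp, as the following example shows.

\state{Theorem 5}{For every $n\ge4$ there is a prepotential with nondegenerate cubic form for which (\ref{lin}) is inconsistent at every point of its domain.}

\noindent{\it Proof.} By Theorem 1 it suffices to take $n=4$ and then add cubes of new variables. Introduce coordinates $a,b,z$ and $\sigma\ne0$ by
$$
t=\gamma+\sigma\,\partial_b\gamma,\qquad \gamma=\Big(b,\ \ a+\frac{b^2}2,\ \ ab+\frac{b^3}6,\ \ z-\frac{b^3}6\Big).
$$
Consider the following linear forms in $x\in V$ and their values on $dt$:
$$
\begin{array}{ll}
\theta=x_1, & \theta(dt)=db+d\sigma,\\[2pt]
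\eta=x_2-bx_1, & \eta(dt)=da+\sigma\,db,\\[2pt]
\zeta=x_3-bx_2+(\tfrac12b^2-a)x_1,\qquad & \zeta(dt)=\sigma\,da,\\[2pt]
\xi=x_4+bx_2-\tfrac12b^2x_1, & \xi(dt)=dz+b\,da .
\end{array}
$$
Define
$$
c(x,x,x)=3\theta\xi^2+3\xi\eta^2+\frac{9}{2\sigma}\,\eta\zeta^2-\frac{3}{2\sigma^2}\,\zeta^3 .
$$
The only nonzero derivatives of the four forms are $\partial_b\xi=\eta$, $\partial_b\eta=-\theta$, $\partial_b\zeta=-\eta$ and $\partial_a\zeta=-\theta$. The quadric $Q=2\theta\xi+\eta^2=2x_1x_4+x_2^2$ is constant, and
$$
c(dt,x,x)=d(\sigma\xi^2)+Q\,(dz+b\,da)+(2\xi\eta+3\eta\zeta)\,da+\big(\xi^2+\tfrac32\zeta^2\big)\,db .
$$
This form is closed, because
$$
Q+\partial_b(2\xi\eta+3\eta\zeta)-\partial_a\big(\xi^2+\tfrac32\zeta^2\big)=0 .
$$
As $c$ is also totally symmetric, it is locally the third derivative of a function $F$. The matrices $F_\mu$ span the four independent quadrics
\begin{equation}\label{span}
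\xi^2,\qquad 2\theta\xi+\eta^2,\qquad 4\sigma\xi\eta+3\zeta^2,\qquad 2\sigma\eta\zeta-\zeta^2 .
\end{equation}

We compute the center. For $J\in Z$ all partial derivatives of the cubic $P=c(Jx,x,x)$ lie in the span of (\ref{span}). There $\theta$ occurs only in $\theta\xi$, so $\partial_\theta P$ is a multiple of $\xi^2$. After subtracting a scalar from $J$ we may assume that $P$ does not involve $\theta$. Its derivatives then contain neither $\eta^2$ nor $\xi\zeta$, so
$$
P=k_0\xi^3+k_1\xi^2\eta+k_2\eta\zeta^2+k_3\zeta^3 .
$$
Differentiation in $\xi$, $\eta$ and $\zeta$ gives in turn $k_1=k_2=k_3=0$. Thus $Z$ is spanned by $I$ and the operator $x\mapsto\xi(x)y$. Here $y=\partial t/\partial\sigma$ satisfies $c(y,x,x)=\xi^2$. The last identity also shows that $\xi(x)^my\in Z^{(m)}$ for every $m$, at every point.

A true solution must satisfy $d\psi=\alpha\,dt+\rho\,y\,(dz+b\,da)$ for some functions $\alpha$ and $\rho$. Apply $d$ and evaluate on the fields $w_1=\partial_a-b\,\partial_z$ and $w_2=\partial_b$, which annihilate $dz+b\,da$:
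$$
w_1(\alpha)\,dt(w_2)-w_2(\alpha)\,dt(w_1)-\rho\,y=0 .
$$
The three vectors here are independent. Hence $\rho=0$, and then $\alpha$ is constant. So only the trivial solutions exist, although $Z^{(m)}\ne0$ for all $m$. \qed

\section{Conclusion}

The system (\ref{lin}) factorizes over the blocks of any prepotential with nondegenerate cubic form, and its solutions for the blocks are exactly the data needed to glue them back together. This gives the general solution of (\ref{lin}) in many cases where the WDVV equations fail. It also reduces the WDVV equations themselves to germs with a local algebra.

All statements here are local, and two questions about a single indecomposable block remain open. We have not classified the WDVV germs with a local algebra of dimension three or more. Nor do we have a general criterion of consistency for a block that has nilpotents in its center and violates (\ref{wdvv}); Theorem 5 shows that some condition is needed.

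\end{document}
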